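# Classifying divisor topologies beyond the coordinate divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shukla conjectured that a coordinate divisor of a favorable Kreuzer–Skarke Calabi–Yau (CY) threefold never has both $h^{1,0}$ and $h^{2,0}$ non-zero, so that its Euler characteristic and arithmetic genus fix its Hodge numbers. We prove this rule for every smooth connected divisor of every CY threefold, with two kinds of exception. After flops, an exception is either a fibre of an abelian surface fibration, or the preimage of a smooth curve of genus $h^{1,0}$ under an elliptic fibration. Apart from the pair $(h^{1,0},h^{2,0})=(1,9)$, the exceptions satisfy $h^{1,0}-1\le h^{2,0}\le 3h^{1,0}+5$, and both bounds are sharp. The result extends to divisors with isolated singularities. For the entire Kreuzer–Skarke database we also determine the Hodge numbers of all smooth divisors with $c_2\cdot D\le 0$.

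## 1 Introduction

Many corrections to the scalar potential of a type IIB compactification are controlled by the divisors of the CY threefold. Rigid divisors support instanton superpotentials [1], Wilson divisors support poly-instantons [2], and the numbers $c_2\cdot D$ govern the $F^4$ corrections [3]. As is usual in this subject, the *topology* of a divisor will mean its list of Hodge numbers $\{h^{0,0},h^{1,0},h^{2,0},h^{1,1}\}$.

From a scan of the favorable Kreuzer–Skarke (KS) threefolds [4] with $h^{1,1}\le5$, Shukla [5] conjectured that every coordinate divisor has the topology

$$
\begin{aligned}
&\{1,\ 0,\ \chi_h-1,\ \chi-2\chi_h\} &&\text{if } \chi_h\ge1,\\
&\{1,\ 1-\chi_h,\ 0,\ \chi+2-4\chi_h\} &&\text{if } \chi_h\le1 .
\end{aligned}\tag{1.1}
$$

Here $\chi$ is the Euler characteristic and $\chi_h$ the arithmetic genus. He stressed that the restriction to coordinate divisors is a serious limitation. In particular, he left open whether combinations of them realize the topologies $\{1,q,q-1,2q\}$ with $q\ge2$, for which $\chi=\chi_h=0$.

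The closest earlier results are the following.

- **Toric divisors.** Braun, Long, McAllister, Stillman and Sung [6], building on [7], compute $h^i(\mathcal O_D)$ for square-free toric divisors. For a single coordinate divisor the answer is $(1,0,g)$, $(1,g,0)$ or $(1+g,0,0)$, and favorability gives $g=0$ in the last case. So (1.1) for coordinate divisors already follows from their formula.

- **Other scans.** The coordinate divisors of favorable complete intersections in products of projective spaces have $h^{1,0}=0$ [8]. Later KS scans [3, 9] also concern coordinate divisors, although many effective divisors are not inherited from the ambient space at all [10].

- **Nef divisors.** Oguiso [11] classified the fibrations defined by effective nef divisors, and Katz, Kim, Tarazi and Vafa [12] studied semi-ample divisors as supergravity strings. For nef divisors, our division into cases is essentially theirs.

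- **Global sections.** Constantin, Lukas and Sheridan [13] compute $h^0(X,\mathcal O(D))$ from the Mori chambers of a given variety, by passing to a model on which $D$ is nef. We use the same passage.

In this article we treat all smooth divisors of all CY threefolds, with no assumption of nefness or of a toric description. Theorem 1 identifies the exceptions to (1.1), computes their Hodge numbers and bounds them sharply. Theorem 2 gives stronger restrictions on KS threefolds, and answers the question of [5] for smooth divisors.

Section 2 states Theorem 1 and reduces it to nef divisors. Section 3 completes the proof and allows isolated singularities. Section 4 treats the KS database, Section 5 gives the examples, and Section 6 concludes.

## 2 Divisor topologies of arbitrary CY threefolds

### 2.1 Methodology

A CY threefold is a smooth complex projective threefold $X$ with $\omega_X\cong\mathcal O_X$ and $H^1(\mathcal O_X)=0$. Serre duality then gives $H^2(\mathcal O_X)=0$. A *flop phase* of $X$ is a CY threefold obtained from it by flops. Fibrations have connected fibres and a normal projective base, and elliptic fibrations need not have a section.

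We use the classification of surfaces, the standard vanishing theorems and the threefold minimal model program [14]. We also need the following results.

- **Abundance** [11, 15]. If $D$ is effective and nef on $X$, there are a fibration $f:X\to B$, possibly birational, and an ample $\mathbb Q$-divisor $A$ with $D\sim_{\mathbb Q}f^*A$.

- **Miyaoka's inequality** [16]. If $D$ is nef on $X$, then $c_2(X)\cdot D\ge0$.

- **Kollár's theorems** [17]. Let $f:X\to B$ be a fibration and $L$ a line bundle with $L\sim_{\mathbb Q}f^*M$. The sheaves $R^jf_*(\omega_X\otimes L)$ are torsion-free, and they have no higher cohomology if $M$ is ample. Also $H^k(X,\omega_X)\cong\bigoplus_{i+j=k}H^i(B,R^jf_*\omega_X)$.

- **Hartshorne's theorem** [18], which goes back to Castelnuovo for rational surfaces. Let $\Gamma$ be a smooth curve of genus $g\ge1$ on a smooth projective surface $Y$, with $\Gamma^2\ge4g+5$. Then either $Y$ is birational to $\Gamma\times\mathbb P^1$, or $g=1$ and $\Gamma^2=9$.

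### 2.2 Computation of Hodge numbers

Write $q=h^1(\mathcal O_D)$ and $p=h^2(\mathcal O_D)$. The sequence $0\to\mathcal O(-D)\to\mathcal O_X\to\mathcal O_D\to0$ and Serre duality give

$$q=h^1(X,\mathcal O(D)),\qquad p=h^0(X,\mathcal O(D))-1.\tag{2.1}$$

Let $D$ be smooth and connected, and put $\kappa_0=D^3$ and $\Pi=c_2(X)\cdot D$. Adjunction gives $K_D=D|_D$, and with Noether's formula

$$\kappa_0=K_D^2,\qquad \chi=\kappa_0+\Pi,\qquad 12\chi_h=2\kappa_0+\Pi.\tag{2.2}$$

By the definitions of $\chi$ and $\chi_h$, the topology of $D$ is

$$\{1,\ q,\ \chi_h+q-1,\ \chi-2\chi_h+2q\}.\tag{2.3}$$

Thus (1.1) holds exactly when $pq=0$. We call $D$ *mixed* if $pq\neq0$.

**Theorem 1.** *Let $D$ be a smooth connected divisor of a CY threefold $X$, and suppose that (1.1) fails for $D$. Then $n=-\kappa_0\ge0$. Flopping $n$ curves with normal bundle $\mathcal O(-1)^{\oplus2}$ leads to a phase $X'$ in which $D$ is blown down $n$ times to a smooth nef divisor $D'$, and one of the following holds.*

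**(A)** *$D'$ is an abelian surface and a fibre of a fibration $X'\to\mathbb P^1$. The topology of $D$ is $\{1,2,1,4+n\}$.*

**(E)** *$D'=f^{-1}(C)$, where $f:X'\to B$ is the elliptic fibration defined by $D'$ and $C\subset B$ is a smooth curve of genus $q\ge1$. The topology of $D$ is $\{1,\ q,\ \chi_h+q-1,\ 10\chi_h+2q+n\}$.*

*In both cases*

$$q-1\le p\le 3q+5\qquad\text{or}\qquad(q,p)=(1,9).\tag{2.4}$$

*The upper bound is attained for every $q\ge1$, the lower bound is attained for every $q\ge2$, and the pair $(1,9)$ occurs.*

**Corollary.** *The rule (1.1) holds for a smooth connected divisor if $\kappa_0>0$, if $\chi_h<0$, or if its class lies in the interior of the effective cone. It holds for all smooth connected divisors in all flop phases of $X$ if and only if no flop phase has an elliptic or abelian surface fibration.*

*Proof.* Divisors of types (A) and (E) have $\kappa_0\le0$ and $\chi_h\ge0$, are not big, and come from such fibrations.

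Conversely, a general abelian fibre is mixed. For an elliptic fibration, take a general very ample curve of positive genus in the base. Its preimage is smooth and connected. It maps onto that curve, so $q>0$, and it moves, so $p>0$. ∎

### 2.3 Blowing down by flops

The next lemma shows that the minimal model of a non-ruled divisor is again a smooth divisor of a CY threefold.

**Lemma 1.** *Let $D\subset X$ be a smooth connected surface which is not ruled, and let $n$ be the number of blow-downs leading to its minimal model $D'$. Flopping $n$ curves with normal bundle $\mathcal O(-1)^{\oplus2}$ gives a phase $X'$ in which the strict transform of $D$ is $D'$ and is nef.*

*Proof.* A curve with $D\cdot\Gamma<0$ lies in $D$ and has $K_D\cdot\Gamma<0$. So $D$ is nef exactly when it is a minimal surface.

Suppose that it is not. The cone theorem for the klt pair $(X,\frac12D)$ gives a contraction $\pi:X\to Z$ of a $D$-negative extremal ray. Some multiple of $K_D$ is effective, and each contracted curve $\Gamma$ is a component of it with $\Gamma^2<0$. Hence $\pi$ contracts finitely many $(-1)$-curves of $D$. They are disjoint, since two that met would have a nef sum of negative degree against $K_D$.

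For each such $\Gamma$, the sequence
$$0\to\mathcal N_{\Gamma/D}\to\mathcal N_{\Gamma/X}\to K_D|_\Gamma\to0$$
has both ends equal to $\mathcal O(-1)$. It splits, so $\mathcal N_{\Gamma/X}=\mathcal O(-1)^{\oplus2}$.

Blow up these curves. The strict transform $\tilde D\cong D$ meets each exceptional divisor $\Gamma\times\mathbb P^1$ in the section given by $\mathcal N_{\Gamma/D}$. This section is $\Gamma\times\{\mathrm{pt}\}$, because every map $\mathcal O(-1)\to\mathcal O(-1)^{\oplus2}$ is constant.

The flop $X^+$ is obtained by contracting each $\Gamma\times\mathbb P^1$ onto its second factor $\Gamma^+$. The image $D^+$ of $\tilde D$ meets $\Gamma^+$ in a single point, and $D^+\cdot\Gamma^+=1$. So $D^+$ is smooth there and transverse to $\Gamma^+$, and $\tilde D\to D^+$ is the blow-down of the curves $\Gamma$. Since $D^+$ is ample over $Z$, the threefold $X^+$ is projective. Induction on $n$ finishes the proof. ∎

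## 3 Classification of divisor topologies

We now prove Theorem 1, leaving sharpness to Section 5. Let $D$ be mixed. Since $p>0$, it is not ruled, so Lemma 1 applies. Blowing down preserves $q$ and $p$. We go through the possible Kodaira dimensions.

### 3.1 Kodaira dimensions two and zero

If $D'$ is of general type, then $D'^3=K_{D'}^2>0$. So $D'$ is nef and big, and Kawamata–Viehweg vanishing with (2.1) gives $q=0$. This case therefore does not occur.

In the remaining cases $K_{D'}^2=0$. Hence $\kappa_0=-n$ and $\chi=12\chi_h+n$, and (2.3) gives $h^{1,1}(D)=10\chi_h+2q+n$.

If the Kodaira dimension is zero, then $pq\ne0$ forces $D'$ to be an abelian surface. By (2.1), $|D'|$ is a pencil. It has no base points because $\mathcal O(D')|_{D'}$ is trivial. This is case (A).

### 3.2 Kodaira dimension one

Here $D'^3=0$, while $D'^2\cdot H=K_{D'}\cdot H>0$ for ample $H$. Abundance gives an elliptic fibration $f:X'\to B$ over a surface, with $D'\sim_{\mathbb Q}f^*A$. A multiple of $D'$ is the pull-back of an effective Cartier divisor. So $D'=f^{-1}(C)$ as a set, where $C=f(D')$ is an irreducible curve. The base may be singular along $C$, and $f$ need not be flat.

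The connecting map $f_*\mathcal O_{D'}\to R^1f_*\mathcal O(-D')$ goes from a torsion sheaf to a torsion-free one, so it vanishes. Thus $\mathcal O_B\to f_*\mathcal O_{D'}$ is onto, and $f_*\mathcal O_{D'}=\mathcal O_C$. Since $D'$ is normal, $C$ is normal and hence smooth.

For the same reason, the sequence
$$0\to f_*\omega_{X'}\to f_*\omega_{X'}(D')\to f_*\omega_{D'}\to0$$
is exact. By Kollár's theorems the middle term has no higher cohomology, and $H^2(B,f_*\omega_{X'})$ is a summand of $H^2(X',\omega_{X'})=0$. Therefore $H^1(C,f_*\omega_{D'})=0$. As $R^1f_*\omega_{D'}\cong\omega_C$, the Leray sequence gives
$$q=h^1(D',\omega_{D'})=h^0(C,\omega_C)=g(C).$$
This is case (E).

### 3.3 Bounds on the Hodge numbers

Case (A) satisfies (2.4), so assume (E). By (2.2) and Miyaoka's inequality, $12\chi_h=c_2(X')\cdot D'\ge0$. This is the bound $p\ge q-1$.

All members of $|D'|$ are vertical for $f$, so ratios of sections of $\mathcal O(D')$ are rational functions on $B$. By (2.1) they define a rational map $B\dashrightarrow\mathbb P^p$ whose image spans $\mathbb P^p$. Choose a smooth model $Y$ of $B$ on which this map is a morphism. Let $\Gamma\subset Y$ be the pull-back of a general hyperplane, which is smooth by Bertini's theorem.

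The corresponding member $D''\in|D'|$ is smooth and connected. It has the same $q$ as $D'$ and defines the same fibration. By Section 3.2, $f(D'')$ has genus $q$. The general curve $\Gamma$ has no component in any fixed proper closed subset of $Y$, so it is birational to $f(D'')$. Hence $\Gamma$ is connected of genus $q$, and
$$h^0(\Gamma,\mathcal O_\Gamma(\Gamma))\ge h^0(Y,\mathcal O(\Gamma))-1\ge p.$$

Suppose that $p\ge3q+6$. A special line bundle on $\Gamma$ has at most $q$ sections, so $\mathcal O_\Gamma(\Gamma)$ is non-special. Riemann–Roch gives
$$\Gamma^2\ge p+q-1\ge4q+5.$$
The surface $Y$ is not birational to $\Gamma\times\mathbb P^1$, since $X$ would then carry a non-zero holomorphic one-form. Hartshorne's theorem therefore gives $q=1$ and $\Gamma^2=9$, and so $p=9$. This proves (2.4). ∎

### 3.4 Divisors with isolated singularities

**Proposition.** *Let $D$ be a prime divisor with isolated singularities and $pq\neq0$. In some flop phase, its strict transform $D'$ is either a fibre of an abelian surface fibration, or $f^{-1}(C)$ for an elliptic fibration $f$ and a smooth curve $C$ of genus $q$. The bounds (2.4) hold.*

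*Proof.* The surface $D$ is normal. Let $\mu:\tilde D\to D$ be a resolution. The inclusion $\mu_*\omega_{\tilde D}\subset\omega_D$ has a cokernel of finite length, and $R^1\mu_*\omega_{\tilde D}=0$. So for every proper morphism $h$ from $D$ there is a surjection
$$R^1(h\mu)_*\omega_{\tilde D}\twoheadrightarrow R^1h_*\omega_D.\tag{3.1}$$

By (2.1), $D$ moves. The minimal model program for the klt pair $(X,\epsilon D)$ therefore contracts no divisor. It is a finite sequence of flops ending with $D'$ nef, and all the threefolds in it are smooth [19]. Consider one flop, with contractions $\pi:X\to Z$ and $\pi^+:X^+\to Z$.

*The singularities remain isolated.* Blowing up the generic point of a flopped curve $\Gamma^+$ produces a divisor of discrepancy one over $X^+$, and hence also over $X$. Over the smooth threefold $X$, such a divisor comes from blowing up a curve $\Gamma$. Its discrepancy for the pair increases strictly under the flop [14, Lemma 3.38], so
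$$\operatorname{mult}_{\Gamma^+}D^+<\operatorname{mult}_\Gamma D\le1.$$
Thus $D^+$ contains no flopped curve, and its singularities are isolated.

*The numbers $q$ and $p$ are unchanged.* Grauert–Riemenschneider vanishing and (3.1) give $R^1\pi_*\omega_D=0$. Since $R^1\pi_*\mathcal O_X=0$, the adjunction sequence gives $R^1\pi_*\mathcal O(D)=0$. Relative Kawamata–Viehweg vanishing gives $R^1\pi^+_*\mathcal O(D^+)=0$. The two line bundles push forward to the same reflexive sheaf on $Z$, so they have the same cohomology. Now apply (2.1).

Let $f:X'\to B$ be the fibration defined by $D'$. If $\dim B=3$, then $q=0$ as before.

If $\dim B=1$, then $B=\mathbb P^1$ and some multiple $mD'$ is a fibre. Since $D'$ moves, $2=h^0(mD')\ge m+1$, so $m=1$. The general fibre then has $q>0$ by (2.1). It is therefore abelian, and $(q,p)=(2,1)$.

If $\dim B=2$, the argument of Section 3.2 applies. It used smoothness, rather than normality, only for $R^1f_*\omega_{D'}\cong\omega_C$. By (3.1) this sheaf is a rank-one quotient of $\omega_C$, so the isomorphism persists. Section 3.3 also applies, because a general member of $|D'|$ is again prime with isolated singularities. ∎

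## 4 Peculiar divisors in the Kreuzer–Skarke database

Let $\Delta$ be any reflexive four-polytope. Let $V$ be the toric fourfold given by a fine regular star triangulation of the dual polytope. A *KS threefold* is an anticanonical hypersurface $X\subset V$ that meets all torus orbits transversally. It is smooth and avoids the singular points of $V$ [20]. We assume neither favorability nor simple connectedness.

**Theorem 2.** *Let $D$ be a smooth connected divisor of a KS threefold.*

*(a) If $\Pi(D)\le0$, then $D$ is ruled and has one of the following five topologies.*

| Topology | $\{1,0,0,1\}$ | $\{1,0,0,2\}$ | $\{1,0,0,3\}$ | $\{1,0,0,4\}$ | $\{1,1,0,2\}$ |
|---|---|---|---|---|---|
| $\Pi$ | $-6$ | $-4$ | $-2$ | $0$ | $0$ |

*In particular, the topologies $\{1,q,q-1,2q\}$ with $q\ge2$ never occur.*

*(b) If $D$ is of type (E), then $\chi_h\ge1$. Hence a divisor with $\chi_h=0$ either has $(q,p)=(1,0)$ or is a blown-up abelian surface.*

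All five topologies in (a) appear in the tables of [5].

### 4.1 Divisors with $\Pi\le0$

The next lemma is elementary and may be known to experts. Positivity of $c_2$ in Fano ambient spaces was studied in [21], and the absence of abelian fibrations on toric hypersurfaces is mentioned as folklore in [22].

**Lemma 2.** *On a KS threefold, $c_2(X)\cdot L>0$ for every non-zero effective nef divisor $L$.*

*Proof.* Let $D_i$ be the restrictions of the toric divisors. From $c(X)(1+\sum D_i)=\prod(1+D_i)$ we get $c_2(X)=\sum_{i<j}D_iD_j$. Each term is an effective curve or zero.

If $c_2\cdot L\le0$, it follows that $L\cdot D_iD_j=0$ for all $i\ne j$. Each $D_i$ is linearly equivalent to a combination of the others, so also $L\cdot D_i^2=0$. Then $L\cdot H^2=0$ for an ample toric divisor $H$, which is impossible. ∎

*Proof of Theorem 2(a).* By (2.2), $\Pi=\chi-K_D^2$, so each blow-up raises $\Pi$ by two. If $D$ is not ruled, Lemma 1 and Miyaoka's inequality give
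$$\Pi(D)=c_2(X')\cdot D'+2n\ge2n.$$
If $n=0$, then $D$ is nef on $X$ itself and Lemma 2 applies. In either case $\Pi(D)>0$.

So $D$ is ruled. Either $D=\mathbb P^2$ and $\Pi=-6$, or $D$ is a $\mathbb P^1$-bundle over a curve of genus $q$ blown up $k$ times, and $\Pi=4q-4+2k$. The table lists the solutions of $\Pi\le0$. ∎

### 4.2 Divisors with $\chi_h=0$

Lemma 2 does not settle part (b), because the phase $X'$ need not be a toric hypersurface. We use the Hodge structure on $H^3$ instead.

Let $X_u$, for $u\in U$, be the family of KS threefolds in $V$. Here $U$ is a Zariski-open set of Laurent polynomials with Newton polytope $\Delta$. Let $\Omega_u$ be the residue three-form, and let $\mathfrak m_u$ be the Lie algebra of the Mumford–Tate group of $H^3(X_u,\mathbb Q)$. Consider the condition
$$\langle\xi\Omega_u,\Omega_u\rangle=0\quad\text{for all }\xi\in\mathfrak m_u.\tag{4.1}$$
Suppose that $X_{u_0}$ contains a divisor of type (E) with $\chi_h=0$. Steps 1–3 show that (4.1) holds for all $u$ near $u_0$. Step 4 shows that it fails on a dense subset of $U$.

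**Step 1: the fibration deforms.** By (2.2), $c_2(X')\cdot D'=0$. Curves with normal bundle $\mathcal O(-1)^{\oplus2}$ persist under small deformations, so the flops of Lemma 1 can be made in the family near $u_0$. This gives a deformation $X'_u$ of $X'$ with $X'_u$ birational to $X_u$. Its members are projective because $H^2(\mathcal O_{X'})=0$.

On a CY threefold, a semi-ample line bundle extends to a semi-ample line bundle on all small deformations ([23] in the elliptic case, [24] in general). Apply this to $\mathcal O(D')$. Intersection numbers are constant in the family. So $X'_u$ has an elliptic fibration $f:X'_u\to B$ with $c_2\cdot f^*A=0$ for an ample $A$.

**Step 2: a product dominates $X_u$.** This is the isotrivial situation of [11, 23], and we recall the argument. Take a general $H\in|mA|$ for large divisible $m$. The elliptic surface $f^{-1}(H)$ is smooth, and its canonical bundle is pulled back from $H$. So it is relatively minimal and has no multiple fibres. Its Euler characteristic vanishes by (2.2), so all its fibres are smooth.

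Since $H$ is ample, $f$ is smooth over a smooth open set $B^\circ$ with finite complement. The $j$-invariant is regular on $B^\circ$, hence constant. Polarize the fibres by an ample bundle on $X'_u$ and fix one fibre $E$. The polarized isomorphisms from $E$ to the fibres form a finite étale cover of $B^\circ$. Over a component $S^\circ$ of this cover the fibration becomes $S^\circ\times E$.

The form $\Omega_u$ pulls back to $\eta\wedge dz$, where $\eta$ is a nowhere vanishing two-form on $S^\circ$. Now $S^\circ$ is the complement of a finite set in a normal projective surface, so its regular functions are constant. A smooth compactification $S$ therefore has $H^{2,0}(S)=\mathbb C\eta$.

**Step 3: condition (4.1) holds.** The dominant rational map $S\times E\dashrightarrow X_u$ induces a morphism of Hodge structures
$$\phi:H^3(X_u)\to H^2(S)\otimes H^1(E),\qquad\phi(\Omega_u)=\eta\otimes dz.$$
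Let $H_{\rm tr}\subset H^3(X_u)$ be the smallest rational sub-Hodge structure containing $\Omega_u$. It is simple because $h^{3,0}=1$, so $\phi$ is injective on it.

The Mumford–Tate group of $H^3(X_u)\oplus H^2(S)\oplus H^1(E)$ surjects onto that of $H^3(X_u)$. It preserves $H_{\rm tr}$, commutes with $\phi$, and preserves the intersection form of $S$ up to scale. For $\xi$ in its Lie algebra we thus have $\xi\eta\cdot\eta=0$, which means that $\xi\eta\in F^1H^2(S)$. Hence
$$\phi(\xi\Omega_u)=\xi\eta\otimes dz+\eta\otimes\xi dz\in F^2.$$
It follows that $\xi\Omega_u\in F^2H^3(X_u)$. This space is orthogonal to $\Omega_u$, which proves (4.1).

**Step 4: a conifold monodromy violates (4.1).** Let $g=\sum_{m\in\Delta}a_mx^m$ be general, and consider the pencil $g=t$. Only the constant term varies, so every member is transverse to the boundary orbits. The singular points of the members are therefore the critical points of $g$ in the torus.

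The pairs $(g,x)$ with $dg(x)=0$ form a vector bundle over the torus, of the same dimension as the space of polynomials $g$. Its projection to that space is étale where the Hessian is non-degenerate. This happens, for positive coefficients, at the minimum of $g$ on $\mathbb R_{>0}^4$. So a general $g$ has critical points, and all of them are non-degenerate.

The critical value $c$ at a critical point $x$ satisfies $\partial c/\partial a_m=x^m$. For general $g$, two critical points with the same value therefore differ by an element of the finite group
$$G=\{y\in(\mathbb C^*)^4:\ y^m=1\text{ for all lattice points }m\in\Delta\}.$$
So the singularities of the member $g=c$ are nodes forming one $G$-orbit. The group $G$ preserves $\Omega_t$ and permutes the vanishing cycles $\delta_i$ up to sign.

By the Picard–Lefschetz formula, the monodromy around $t=c$ is $1+N$, with $N=\pm\sum_i\langle\,\cdot\,,\delta_i\rangle\delta_i$ and $N^2=0$. Thus
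$$\langle N\Omega_t,\Omega_t\rangle=\pm|G|\Big(\int_{\delta_1}\Omega_t\Big)^2 .$$
The conifold period $\int_{\delta_1}\Omega_t$ has a simple zero at $t=c$. So $\langle N\Omega_u,\Omega_u\rangle$ is a holomorphic function on the universal cover of $U$ which is not identically zero.

By a theorem of Deligne [25], for $u$ outside a meagre set the Mumford–Tate group contains a finite-index subgroup of the monodromy group. For such $u$ we have $N\in\mathfrak m_u$. Hence (4.1) fails on a dense subset of $U$. This contradiction proves Theorem 2(b). ∎

## 5 Explicit examples

### 5.1 Example 1: Weierstrass models and the upper bound

Let $f:X\to B$ be a generic Weierstrass model over a del Pezzo surface. Let $D=f^{-1}(C)$, where $C$ is a general curve in one of the classes below.

The divisor $D$ is smooth by Bertini's theorem. The only base point is that of $|-K_B|$ in degree one, and there both $C$ and $f$ are smooth. We have $\kappa_0=0$ and $q=g(C)$, and (2.1) gives $p=\dim|C|$.

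| Base $B$ | Curve $C$ | Topology of $D$ |
|---|---|---|
| $\mathbb P^1\times\mathbb P^1$ | bidegree $(2,q+1)$ | $\{1,\ q,\ 3q+5,\ 22q+60\}$ |
| $\mathbb P^1\times\mathbb P^1$ | bidegree $(1,3)$ | $\{1,0,7,80\}$ |
| degree $d$, $1\le d\le9$ | anticanonical | $\{1,\ 1,\ d,\ 10d+2\}$ |

The first row attains the upper bound in (2.4) for every $q\ge1$. The last row with $d=9$ gives the pair $(1,9)$ on the degree-18 hypersurface in $\mathbb P^4[1,1,1,6,9]$. Both threefolds are favorable KS threefolds.

### 5.2 Example 2: a Borcea–Voisin threefold and the lower bound

We use a nodal version of Horikawa's model of an Enriques surface. Let $\tau(x,y)=(-x,-y)$ act on $\mathbb P^1\times\mathbb P^1$. Let $P$ be a general $\tau$-invariant polynomial of bidegree $(4,4)$ without constant term. The curve $P=0$ has a node at the origin, is smooth elsewhere, and avoids the other three fixed points of $\tau$.

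The minimal resolution $S$ of $w^2=P$ is a K3 surface. The involution $\iota(x,y,w)=(-x,-y,-w)$ reverses the sign of $dx\wedge dy/w$, and its fixed locus is the exceptional curve over the node. For an elliptic curve $E$, the crepant resolution $X$ of $(S\times E)/(\iota,-1)$ is a simply connected CY threefold [26].

Fix $k\ge1$. Put $\varphi=x^{-k}$ if $k$ is odd, and $\varphi=(x^k-b)/x$ with general $b$ if $k$ is even. The graphs $y=c\,\varphi(x)$ are $\tau$-invariant rational curves that avoid the origin. They form a pencil with no base point on $P=0$. A general one therefore meets $P=0$ transversally, in $4k+4$ points.

Its preimage $\tilde C\subset S$ is a smooth curve of genus $2k+1$, on which $\iota$ acts freely. So $\tilde C$ has $k+1$ invariant and $k$ anti-invariant holomorphic one-forms. The smooth divisor $D=(\tilde C\times E)/(\iota,-1)$ of $X$ thus has $q=k+1$, $p=k$ and $\chi=0$. Its topology is
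$$\{1,\ q,\ q-1,\ 2q\}.$$
This attains the lower bound for every $q\ge2$ and completes the proof of Theorem 1.

### 5.3 Example 3: a blown-up $\mathbb T^4$ in the mirror bicubic

Let $\Delta$ have vertices $e_1,\ e_2,\ -e_1-e_2,\ e_3,\ e_4,\ -e_3-e_4$. Its edges have no interior lattice points, so the associated threefolds are favorable. The equation is
$$a(x_1,x_2)=b(x_3,x_4),$$
where $a$ is a general combination of $1,\ x_1,\ x_2,\ (x_1x_2)^{-1}$, and similarly for $b$. This exhibits the familiar birational equivalence with a fibre product of Schoen's type [27].

The dual polytope is $Q\times Q$, where $Q$ is the reflexive triangle with nine boundary points. Let $S$ be the smooth toric surface with these nine rays. Blow up $S\times S$ along the product of the two toric boundaries. On the fan, this subdivides along $\psi_1=\psi_2$, where $\psi_i$ is the piecewise linear function equal to one on the boundary of the $i$-th copy of $Q$.

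The new fan is projective. It refines the face fan of $Q\times Q$, because $\max(\psi_1,\psi_2)$ is linear on each cone. Its rays are $(v,0)$, $(0,v')$ and $(v,v')$ for lattice points $v,v'\in\partial Q$, and these are all the boundary lattice points of $Q\times Q$. A projective simplicial refinement without new rays therefore gives a KS threefold $X\subset V$.

For general $t$, the curves $a=t$ and $b=t$ in $S$ are smooth elliptic curves. Each avoids the torus-fixed points and meets the boundary transversally in three points. Their product meets the centre of the blow-up transversally in nine points. It lies over cones of dimension at most two, which the final refinement leaves unchanged.

Its strict transform $D\subset X$ is therefore an abelian surface blown up in nine points, with topology
$$\{1,2,1,13\}.$$
It is the zero divisor of $a-t$, whose poles lie on the toric boundary. So $D$ is linearly equivalent to a non-negative combination of coordinate divisors.

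By Theorem 2(a), $X$ contains no abelian surface. Thus the flops in Theorem 1 cannot be omitted, even for favorable KS threefolds.

## 6 Conclusions

The rule (1.1) holds for every smooth connected divisor of every CY threefold, except for the divisors of types (A) and (E). Their Hodge numbers are fixed by $\chi$, $\chi_h$ and, in case (E), the genus of a curve in the base.

### Some further observations

- **The genus is needed.** In Example 1, the topologies $\{1,1,8,82\}$ and $\{1,0,7,80\}$ occur on one threefold, and both have $\chi=96$ and $\chi_h=8$. No formula in $\chi$ and $\chi_h$ alone covers all smooth divisors.

- **Unit arithmetic genus.** A smooth connected divisor with $\chi_h=1$ has $h^{1,0}=h^{2,0}=0$ unless it is of type (E). The exception occurs in Example 1 with $d=1$, where the topology is $\{1,1,1,12\}$.

- **Vanishing $\Pi$.** The two topologies with $\Pi=0$ found in [5] are the only ones for smooth divisors in the whole KS database. The further topologies $\{1,q,q-1,2q\}$ proposed there all occur on the single threefold of Example 2.

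- **What is not settled.** We have not determined which pairs strictly between the bounds (2.4) occur, nor which values of $n$ occur. Divisors that are singular along curves are outside our results.
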